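\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Broken Lefschetz fibrations and trisections via a handle slide]{Simplified broken Lefschetz fibrations and trisections via a handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur and Saeki showed that simplified broken Lefschetz fibrations and simplified trisections of a closed, oriented $4$--manifold can be converted into each other, with explicit formulas for the genera. We give a short proof of their theorem. Both directions follow from one operation on fold circles, which amounts to a handle slide and a handle cancellation in a $3$--manifold. The proof also lowers by one the genus of the fibration obtained from a trisection.
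\end{abstract}

\maketitle

\section{Introduction}

A map from a $4$--manifold to a surface presents the manifold as a family of surfaces. Over an arc in the base, this family is just a Morse function on a $3$--manifold, so one can hope to improve the map by elementary handle theory in dimension three. We do this for two well-known kinds of maps: the broken Lefschetz fibrations of Auroux, Donaldson and Katzarkov \cite{ADK}, and the trisections of Gay and Kirby \cite{GK}.

Each kind has a simplified version, and the theorem proved by Baykur and Saeki in \cite{BS} converts either version into the other. Their proof draws on a chart of eleven base diagram moves, two of which are composite, and on a folding construction from \cite{BSlong}. Later work, such as \cite{Hayano, SaekiRel}, uses the same moves.

The proof given here has one main step, Proposition~\ref{absorb}, which serves both directions: a singular circle with a cusp can absorb nested fold circles one after another. It replaces the flip-and-slip move, as well as the splitting, flipping and reconnecting of circles in \cite{BS}. The singular image is embedded after every step, so there are no diagrams with double points to follow. Besides basic Morse theory, we quote only four standard local models. Everything else is proved below.

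\section{Maps with folds, cusps and Lefschetz singularities}

Throughout, $X$ is a closed, connected, oriented, smooth $4$--manifold, and $f$ is a smooth map from $X$ to $S^2$ or $D^2$.

\subsection*{Singularities}
We allow four types of singular points:
\begin{align*}
(t,x,y,z)&\mapsto (t,\,-x^2+y^2+z^2) &&\text{(indefinite fold)},\\
(t,x,y,z)&\mapsto (t,\,x^2+y^2+z^2) &&\text{(definite fold)},\\
(t,x,y,z)&\mapsto (t,\,x^3+tx+y^2-z^2) &&\text{(cusp)},\\
(z_1,z_2)&\mapsto z_1z_2 &&\text{(Lefschetz, in oriented charts)}.
\end{align*}
Folds are indefinite unless we say otherwise. Folds and cusps form circles in $X$. All our maps are injective on their singular sets, and we use the same name for a singular circle and for its image. A \emph{region} is a component of the complement of these circles in the base. The regular fibers over a region are all diffeomorphic.

\subsection*{The two sides of a fold}
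Suppose that a fold arc or circle without cusps is given by $r=1$ in coordinates $(t,r)$ on the base. By the Morse lemma with parameters, after reversing $r$ if necessary, a neighborhood of it in $X$ has coordinates $t$ and $(u,v)\in\R\times\R^2$ with
\begin{equation}\label{fold}
r=1-u^2+|v|^2 .
\end{equation}
Along a circle, $(u,v)$ is defined up to $O(1)\times O(2)$, which affects none of our formulas. We call $r>1$ the \emph{high side} and $r<1$ the \emph{low side}. A nearby fiber on the high side contains the \emph{vanishing cycle} $u=0$, and one on the low side contains two points $v=0$, the \emph{feet}. The former fiber is obtained from the latter by adding a tube at the feet.

Near a cusp, the wedge between the two branches is the high side of both, and their vanishing cycles meet transversely in one point.

A \emph{double section} over a subsurface $S$ of the base is a surface in $X$ which $f$ maps onto $S$ as a smooth two-sheeted covering. It necessarily consists of regular points. For example, the feet form a double section just on the low side of a fold.

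\section{Simplified maps and their correspondence}

\subsection*{Simplified broken Lefschetz fibrations}
These were introduced by Baykur \cite{BaykurPJM}. A surjection $f\colon X\to S^2$ with connected fibers is a \emph{simplified broken Lefschetz fibration} if its singular set consists of Lefschetz points and $\ell\in\{0,1\}$ fold circles without cusps, and if, when $\ell=1$, all Lefschetz values lie on the high side. Its \emph{genus} is the largest genus of a regular fiber.

\subsection*{Simplified trisections}
These were introduced by Baykur and Saeki \cite{BSlong}. A map $X\to D^2$ is a \emph{simplified $(g',k')$--trisection} if its singular image consists of a definite fold circle along $\partial D^2$ and $g'$ nested indefinite circles with their high sides inside, of which the outer $k'$ have no cusps and the inner $g'-k'$ have three cusps each. Circles with three cusps are called \emph{triangles}. The fibers near $\partial D^2$ are spheres, so all fibers are connected and the central one has genus $g'$. Three sectors of $D^2$, each containing one cusp of every triangle, pull back to a trisection of $X$ in the sense of \cite{GK}.

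\subsection*{The correspondence}
The following is \cite[Theorem~3.2]{BS}, with the last sentence added.

\begin{thm}[Correspondence]\label{main}
\
\begin{enumerate}
\item[(a)] A genus--$g$ simplified broken Lefschetz fibration on $X$, with $k\geq0$ Lefschetz points and $\ell\in\{0,1\}$ fold circles, gives rise to a simplified $(g',k')$--trisection of $X$ with
\[ g'=2g+k-\ell+2,\qquad k'=2g-\ell . \]
\item[(b)] A simplified $(g',k')$--trisection of $X$ gives rise to a genus--$g$ simplified broken Lefschetz fibration on $X$ with $k$ Lefschetz points, where
\[ g=g'+3,\qquad k=5g'-3k'+8 . \]
It also gives rise to one with $g=g'+2$ and $k=5g'-3k'+4$.
\end{enumerate}
\end{thm}

That every $X$ carries such maps is a separate result, which \cite{BS} quotes from \cite{BSlong}. We neither use nor reprove it.

\section{Moving and absorbing fold circles}

\subsection*{Four local moves}
We quote the following from Lekili \cite[Sections~2 and~3]{Lekili}. Each changes $f$ only over a small neighborhood of a point or an arc. The first two are the creation and the cancellation of a pair of Morse critical points, with a parameter.

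\begin{itemize}
\item \emph{Birth.} Near a regular value, one can create a circle with two cusps whose high side is the small disk it bounds.
\item \emph{Merge.} Let an embedded arc $\gamma$ meet the singular image only in two fold points, transversely, with the segment between them on the high side of both. Suppose that the two vanishing cycles, carried along $\gamma$ to one fiber, meet transversely in one point. Then the two fold arcs can be cut at $\gamma$ and joined to each other by a cusp on either side of $\gamma$.
\item \emph{Unsink.} A cusp can be smoothed, at the cost of a new Lefschetz value on its high side.
\item \emph{Wrinkle.} A Lefschetz value can be replaced by a small triangle with its high side inside.
\end{itemize}

\subsection*{Lowering a fold}
A fold can be moved toward its low side as far as its feet can go. This is a form of the principle of independent trajectories; see \cite{Cerf} and \cite[\S4]{Milnor}.

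\begin{lem}\label{lower}
Let $J$ be a closed interval or a circle. Let $R=J\times[0,1]$, with coordinates $(t,r)$, be embedded in the base so that $J\times\{1\}$ is a fold arc or circle $\alpha$ with $R$ on its low side. Suppose that the feet of $\alpha$ extend to a double section over $J\times[0,1)$. Then, for any smooth $\lambda\colon J\to[0,1)$ vanishing near $\partial J$, one can move $\alpha$ to the graph $r=1-\lambda(t)$, without creating singular points or changing $f$ near the other ones. Each fiber over the swept area gains a tube.
\end{lem}

\begin{proof}
Let $K\subset X$ be the union of $\alpha$ and the double section. Near $K$, take any vector field $\xi$ which is tangent to $K$, equals $\xi_0=-u\partial_u+v\cdot\partial_v$ near $\alpha$, and satisfies $\xi t=0$ and, off $\alpha$, $\xi r>0$. Matching the flow lines of $\xi$ and $\xi_0$ level by level extends the coordinates \eqref{fold} to a thin tube $N=\{|u|\leq1,\ |v|^2\leq\varepsilon\}$ around $K=\{v=0\}$. On $N$, the field $\xi$ is a positive multiple of $\xi_0$.

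Since $\max\lambda<1$, there is an even function $\beta\geq0$, supported in $(-1,1)$ and equal to $1$ near $0$, with $\lambda(t)|\beta'(u)|<2|u|$ for $u\neq0$. Let $\chi$ be a non-increasing function on $[0,\varepsilon]$, equal to $1$ near $0$ and to $0$ near $\varepsilon$. On $N$, replace $f=(t,r)$ by $(t,\tilde r)$, where
\[ \tilde r=r-\lambda(t)\,\beta(u)\,\chi(|v|^2). \]
Near $\alpha$ we have $\tilde r=r-\lambda(t)$. Off $\alpha$ there is no singular point in $N$, because
\begin{equation}\label{gradient}
\xi_0\tilde r=(2u^2+\lambda u\beta'\chi)+2|v|^2(1-\lambda\beta\chi')>0 .
\end{equation}
Over a swept point, the critical level now lies below instead of above, so the fiber gains the tube of $\alpha$.
\end{proof}

The double sections we need come from general position.

\begin{lem}\label{extend}
Let $A=S^1\times[0,1]$ be an annulus in the base. Suppose that its singular values are interior, and consist of Lefschetz values and fold circles $S^1\times\{s\}$ whose low sides face $S^1\times\{0\}$. Then any double section near $S^1\times\{0\}$ extends over $A$.
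\end{lem}

\begin{proof}
Over $S^1\times\{s\}$, a double section is a closed $1$--manifold in a $3$--manifold. Carry it forward by a lift of $\partial_s$. It passes the next singular level provided that it misses the feet of that fold circle, or the vanishing cycles of those Lefschetz points. These also form a $1$--manifold in the $3$--manifold, so a small isotopy, made just before that level, moves the double section off them.
\end{proof}

Two familiar operations (cf.\ \cite{BaykurPJM, BSlong}) follow at once.
\begin{enumerate}
\item[(P1)] A fold circle without cusps can be moved toward its low side across any Lefschetz values, and across any parallel fold circles without cusps whose low sides face it. Indeed, its feet extend by Lemma~\ref{extend}.
\item[(P2)] A Lefschetz value in the region on the low side of a singular circle can be brought to the high side. Indeed, take an arc from a fold point to just past that value. The feet extend along this arc, avoiding the node, and hence over a thin neighborhood $R$ of it.
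\end{enumerate}

\subsection*{Absorbing fold circles}
Say that a fold circle $C$ bounds a \emph{basin} $D$ if $D$ is a closed disk with $\partial D=C$ such that
\begin{itemize}
\item the singular circles in $D$, including $C$, are nested fold circles without cusps, with their low sides inside;
\item the fibers on the high side of each of these circles are connected.
\end{itemize}
A basin may contain Lefschetz values, and the fibers over its innermost region may have two components.

\begin{prop}\label{absorb}
Let $\Omega$ be a region whose regular fibers are connected of genus $G$. Let $U$ be the union of $\Omega$ and some basins whose boundaries have $\Omega$ on their high side, and let $n$ be the total number of fold circles in these basins. Then $f$ can be modified over $U$ so that these $n$ circles are replaced by one circle $\Gamma$ with $2n+2$ cusps. The regular fibers are connected, of genus $G$ on the low side of $\Gamma$ and $G+1$ on the high side. The high side is a disk containing all the Lefschetz values in $U$, whose number is unchanged.
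\end{prop}

The idea is this. A cusp provides a cancelling pair of a $1$--handle and a $2$--handle. After a slide, the $2$--handle can cancel the $1$--handle of another fold circle instead.

\begin{proof}
Create $\Gamma$ by a birth in $\Omega$. From now on, $\Omega$ denotes the region on the low side of $\Gamma$. Let $C$ be one of the $n$ circles which borders $\Omega$, and let $D$ be its basin. We fuse $C$ with $\Gamma$ at the cost of two cusps.

\smallskip
\emph{Step 1: two sections.} Over a small disk of regular values in the innermost region of $D$, take two disjoint sections, in different components of the fiber if there are two. By Lemma~\ref{extend}, they extend to disjoint sections $\sigma_\pm$ over a disk $D^+$ slightly larger than $D$.

\smallskip
\emph{Step 2: the slide.} Choose an embedded arc $\gamma$, missing the Lefschetz values, which starts just inside $D$, crosses $C$, runs through $\Omega$ to a cusp of $\Gamma$, and crosses both branches near the tip. On the $3$--manifold $Y=f^{-1}(\gamma)$, the map $f$ is a Morse function with three critical points $p_1,p_2,p_3$, in this order, of indices $1,1,2$. Choose a gradient-like field $\xi$ on $Y$ which is tangent to $\sigma_\pm$, equals $\xi_0$ near $p_2$, and makes the descending circle of $p_3$ meet the ascending circle of $p_2$ once, transversely. The last condition can be met because these are the two vanishing cycles of a cusp.

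Let $F$ be the fiber over $\gamma\cap\partial D^+$, and let $a\subset F$ be the ascending circle of $p_1$. The points $x_\pm=\sigma_\pm\cap F$ do not lie on $a$. If $a$ separates $F$, then the fibers just inside $C$ are disconnected. In that case $C$ is the only circle in $D$, and $x_\pm$ lie on opposite sides of $a$ by Step~1. So, whether or not $a$ separates, there is an embedded arc $\delta\subset F$ from $x_-$ to $x_+$ which crosses $a$ exactly once, transversely.

The descending circle of $p_3$ runs once over the handle of $p_2$. Below $p_2$, it therefore leaves an embedded arc joining the two feet of $p_2$. Any two embedded arcs in the connected surface $F$ are ambiently isotopic, and any isotopy of a level surface can be realized by changing $\xi$ just above it \cite[Lemma~4.7]{Milnor}. So we may assume that this arc flows down to $\delta$. Now
\begin{enumerate}
\item[(i)] the two trajectories descending from $p_2$ continue along $\sigma_\pm$;
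\item[(ii)] the ascending manifold of $p_1$ meets the descending manifold of $p_3$ transversely in a single trajectory, the one through $a\cap\delta$.
\end{enumerate}

\smallskip
\emph{Step 3: the cancellation.} Let $\alpha$ be a short fold arc of $\Gamma$ through $p_2$. Let $R$ be the union of $D^+$ and a thin strip along $\gamma$ from $D^+$ to $\alpha$. Identify $R$ with $J\times[0,1]$ so that $\alpha=J\times\{1\}$ and $t$ is constant on $\gamma$. The strip contains no singular values other than $\alpha$. Hence, by (i), the trajectories descending from $p_2$ thicken to a double section which joins the feet of $\alpha$ to $\sigma_\pm$. Apply Lemma~\ref{lower} to sweep $\alpha$ over the whole of $D$, using in its proof a vector field which agrees with $\xi$ on $Y$.

The new preimage of $\gamma$ is a part of $Y$ whose only critical points are $p_1$ and $p_3$. By \eqref{gradient}, $\xi$ is still gradient-like there. So (ii) says that the vanishing cycles of $p_1$ and $p_3$ meet transversely in one point, and we can merge $C$ with $\Gamma$ along $\gamma$.

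\smallskip
This gives an embedded circle with two more cusps, which we again call $\Gamma$. Its high side is a disk: the sweep made it a disk containing $D$, removing $D$ leaves an annulus, and the merge cuts this annulus open. The new $\Omega$ includes the outermost region of $D$. Its fibers are still connected of genus $G$, since $f$ is unchanged over part of it. The next circle in $D$, if any, now borders $\Omega$. It still bounds a basin, because the fibers over $D$ have only gained a tube.

After $n$ such steps, all $n$ circles are absorbed and $\Gamma$ has $2+2n$ cusps. Finally, bring the Lefschetz values to the high side by (P2).
\end{proof}

For $n=1$, the proposition has the same effect on the singular image as Baykur's flip-and-slip \cite{BaykurIMRN}. Williams \cite{Williams} connected several circles by combining that move with cusp merges. He also noted, in a local example, that a birth, an isotopy and a merge can take the place of two flips. Saeki \cite{SaekiRel} cuts definite fold circles by moving a fold arc and then merging.

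\section{Passing between fibrations and trisections}

We now prove Theorem~\ref{main}. In each direction we change the base by an explicit formula, and then apply Proposition~\ref{absorb}. The ideas of folding $S^2$ onto $D^2$, of nesting wrinkles, and of trading the definite fold for an indefinite one are taken from \cite{BS, BSlong}; for the last, see also \cite{Saeki, Williams, GKpnas}. Our formula for this trade describes the complement of a sphere fiber in the fibration of $S^4$ from \cite{ADK}.

\subsection*{From a fibration to a trisection}
Let $f\colon X\to S^2\subset\C\times\R$ be as in (a). Arrange that the closed southern hemisphere consists of regular values, on the low side if $\ell=1$. The fiber $F$ over it has genus $e=g-\ell$. Compose $f$ with the projection to $\C$. Over a thin band around the equator, the composite is
\[ F\times S^1\times[-\eta,\eta]\to\C,\qquad (x,w,s)\mapsto w\sqrt{1-s^2}. \]
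Let $m>0$ be a Morse function on $F$ with one minimum, $2e$ saddles and one maximum, all at distinct levels. Let $b\colon(-\eta,\eta)\to[0,1]$ have compact support and equal $1$ near $0$. Replace the map above by
\[ (x,w,s)\mapsto w\,\rho(x,s),\qquad \rho(x,s)=\sqrt{1-s^2}+\varepsilon\, b(s)\,m(x). \]
For small $\varepsilon>0$, the derivative $\partial_s\rho$ vanishes only at $s=0$. So the critical points of $\rho$ are those of $m$, with indices raised by one, and each contributes a fold circle. We get a map from $X$ onto a disk. Going inward, we meet a definite fold on the boundary, then $2e$ circles with high sides inside, then one circle $C$ with low side inside, and finally the singular values of $f$.

If $\ell=1$, the low sides of $C$ and of the fold circle of $f$ face each other, and we move the latter to just outside $C$ by (P1). In either case, $C$ is now surrounded by $2e+\ell=2g-\ell$ indefinite circles without cusps, all with high sides inside. The fibers just outside $C$ are spheres with tubes added, so they are connected. Thus $C$ bounds a basin, which contains the $k$ Lefschetz values.

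Proposition~\ref{absorb}, with $n=1$, replaces $C$ by a circle with four cusps, whose high side is inside and contains the Lefschetz values. Unsink one cusp to get a triangle around $k+1$ Lefschetz values. Wrinkle one of these, bring the others into the new triangle by (P2), and continue until none is left. We end with $k+2$ nested triangles inside $2g-\ell$ circles. This is a simplified trisection with $k'=2g-\ell$ and $g'=2g+k-\ell+2$. \qed

\subsection*{From a trisection to a fibration}
Let $h\colon X\to D^2$ be as in (b). Unsink all its cusps, which leaves $g'$ nested fold circles and creates $3(g'-k')$ Lefschetz points. The preimage $V$ of a thin collar of $\partial D^2$ is a tubular neighborhood of the definite fold. Since $X$ is orientable, $V\cong S^1\times D^3$, with $h|_{\partial V}$ the projection to $S^1$. Regard the rest of $D^2$ as the northern hemisphere of $S^2$. We will map $V$ to the southern hemisphere.

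Define $\varphi\colon\R^3\to\C$ by
\[ \varphi(y)=|y|^2-1+2iy_3 . \]
Then $0$ is a regular value of $\varphi$. Off $\varphi^{-1}(0)$, the only critical point of $|\varphi|^2=(|y|^2-1)^2+4y_3^2$ is the origin, which is non-degenerate of index $2$. The set $B=\{|\varphi|\leq3\}$ is a $3$--ball, since $|\varphi|\leq2$ on the unit ball and $|\varphi|$ increases along rays outside it. Write $\varphi=3e^{i\psi}$ on the sphere $\partial B$, extend $\psi$ to a smooth real function on $B$, and put
\[ \Phi\colon S^1\times B\to\{|z|\leq3\},\qquad \Phi(w,y)=w\,e^{-i\psi(y)}\varphi(y). \]
This is a submersion where $\varphi=0$. Elsewhere, $\arg\Phi$ can replace $w$ as a coordinate, and $|\Phi|=|\varphi(y)|$. So the singular set of $\Phi$ is one fold circle $Z=S^1\times\{0\}$, embedded as $|z|=1$, with low side outside. On the boundary, $\Phi(w,y)=3w$. Identifying $V$ with $S^1\times B$, we can therefore replace $h|_V$ by $\Phi$ and obtain a map $X\to S^2$.

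The low side of $Z$ faces north, and those of the other $g'$ circles face south. By (P1), move $Z$ north across all of them. The regular fibers north of $Z$ still have genus $g'$, and all fibers are connected, since we have only added tubes. The region $\Omega$ just south of $Z$ has fibers of genus $g'+1$. Its complement consists of a northern basin bounded by $Z$ and, if $g'>0$, a southern basin containing the other $g'$ circles.

Apply Proposition~\ref{absorb} with $n=g'+1$, and unsink the $2g'+4$ cusps. The result is a simplified broken Lefschetz fibration of genus $g'+2$ with
\[ 3(g'-k')+2g'+4=5g'-3k'+4 \]
Lefschetz points. The low side of its fold circle is a basin. So we can apply Proposition~\ref{absorb} once more, with $n=1$, and unsink the four cusps. This gives a simplified broken Lefschetz fibration of genus $g'+3$ with $5g'-3k'+8$ Lefschetz points. \qed

\subsection*{Small genera}
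The genus $g'+2$ in Theorem~\ref{main}(b) cannot in general be lowered to $g'$. Indeed, $S^4$ has a genus--$0$ simplified trisection, whereas a genus--$0$ simplified broken Lefschetz fibration has no fold, so its total space has Euler characteristic at least $4$. On the other hand, $S^4$ does have a fibration of genus one \cite{ADK}.

\begin{question}
Does every $4$--manifold with a simplified trisection of genus $g'$ admit a simplified broken Lefschetz fibration of genus $g'+1$?
\end{question}

\end{document}
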